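\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{probone}{Problem 1}
\newtheorem*{probtwo}{Problem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Cset}{\mathbb C}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ex}{\mathbf{ex}}
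\newcommand{\inv}{\mathbf{inv}}
\newcommand{\yb}{\mathbf y}
\newcommand{\sbf}{\mathbf s}
\newcommand{\Btil}{\widetilde B}
\newcommand{\Abar}{\overline{\mathcal A}}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Poisson algebras with a log-canonical chart]
{Cluster algebra structures on Poisson algebras\\ with a log-canonical chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cluster algebra of full rank carries a Poisson bracket for which all clusters are log-canonical. We prove the converse. A factorial Poisson algebra with a dense torus orbit of symplectic leaves is an upper cluster algebra as soon as it has one rational coordinate system made of log-canonical homogeneous prime elements and generators of its unit group. No mutation has to be exhibited, and every factorial upper cluster algebra of full rank arises in this way. The bracket also determines the cluster monomials. A homogeneous element $f$ is a cluster monomial for some compatible cluster structure if and only if the Hamiltonian of $\log f$ is locally finite after inverting $f$. Such elements belong to a common cluster if and only if they are pairwise log-canonical. Without factoriality we obtain cluster varieties in the geometric sense. These include the normalized boundary strata of all finitely generated upper cluster algebras of full rank, and the normalized torus-invariant Poisson prime quotients of all Poisson nilpotent algebras.
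\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster structures and Poisson brackets}
A central aim of the program of Fomin and Zelevinsky \cite{FZ} is to find cluster structures on the coordinate rings that occur in Lie theory. This is Problem A of Goodearl and Yakimov \cite{GY}. Gekhtman, Shapiro and Vainshtein \cite{GSV,GSVbook} found that a cluster algebra of full rank has a Poisson bracket for which each cluster $(y_1,\dots,y_N)$ is \emph{log-canonical}:
\[
\{y_i,y_j\}\in\KK\, y_iy_j \quad\text{for all } i,j.
\]
They proposed to use the natural bracket on a variety as a guide to its cluster structure. In practice one finds a log-canonical family and solves for an exchange matrix. One then proves, by methods specific to the variety, that the mutated variables are regular and that no regular function has been missed. This suggests

\begin{probone}
Decide from the Poisson structure whether a coordinate ring has a compatible cluster structure.
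\end{probone}

Cluster monomials are defined by a recursion that starts from a chosen seed, so it is hard to recognize one when it is given in another way. This leads to

\begin{probtwo}
Describe the cluster monomials and the clusters in terms of the Poisson algebra, without an initial seed or mutations.
\end{probtwo}

Goodearl and Yakimov \cite{GY} gave an axiomatic sufficient condition for Problem 1. They proved that a symmetric Poisson-CGL extension, subject to a condition on scalars, is a cluster algebra equal to its upper cluster algebra. Their mutations come from reordering the variables of an iterated Poisson-Ore extension. Lu and Matviichuk \cite{LM} classified these extensions. Liu, Lu and Mi \cite{LLM} computed their mutation matrices, partly through results that do not need symmetry.

There are also earlier indications that the bracket restricts mutations in general. In \cite{GSV}, exchange relations are recovered from the bracket when suitable transformations are assumed to exist. Gross, Hacking and Keel \cite{GHK} described cluster varieties as blow-ups of toric varieties. Hacking and Keel \cite{HK} observed that, once such a description is given, a symplectic form forces the centers to be translates of subtori. The seeds of braid varieties in \cite{GLSB} are read from the divisors in the complement of a torus and from a $2$-form.

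\subsection{Overview of results}
We obtain the following.

(I) We answer Problem 1, for upper cluster algebras, by a necessary and sufficient condition. It applies to all factorial Poisson algebras with a dense torus orbit of symplectic leaves.

(II) We answer Problem 2 for the union of all compatible cluster structures. Their clusters are the facets of a simplicial complex that is defined by the bracket alone.

(III) We show that (I) persists without factoriality, in the form of \cite{GHK}, and that its hypothesis passes to boundary strata. As a result, the normalization of every torus-invariant Poisson prime quotient of every Poisson-CGL extension is a cluster variety.

Compared to \cite{GY}, we use no Ore presentation, no symmetry, no local nilpotence and no condition on scalars. Compared to \cite{GSV,HK}, neither the mutations nor the blow-up description are assumed. Statement (II) is a Poisson counterpart of the Bongartz completion and the two-completions theorem of $\tau$-tilting theory \cite{AIR}. Versions of these for elements already known to be cluster variables of one cluster algebra are in \cite{CGY,Cao}.

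Two limitations should be stated at the outset. Our theorems concern upper cluster algebras, and we do not decide when these are generated by cluster variables (Problem B of \cite{GY}). We also do not decide when the compatible cluster structure is unique, which fails in general \cite{Zhou}.

\subsection{Charts, integrable elements and Main Theorem}
The base field $\KK$ is algebraically closed of characteristic $0$. Let $R$ be a Poisson domain whose fraction field $\FF$ is finitely generated, of transcendence degree $N$. Let $\h$ be a vector space of commuting Poisson derivations of $R$. The main case is $\h=\Lie\HH$ for a torus $\HH$ acting rationally by Poisson automorphisms. The nonzero common eigenvectors of $\h$ in $\FF$ are called \emph{homogeneous}. For $f\in\FF^*$ put
\[
\partial_f:=f^{-1}\{f,-\}.
\]

\begin{definition*}
The pair $(R,\h)$ is \emph{nondegenerate} if the Hamiltonians $\{a,-\}$, $a\in\FF$, together with $\h$, span $\Der_\KK\FF$ over $\FF$.

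A \emph{prime coordinate system} of $R$ is a log-canonical tuple $(y_1,\dots,y_N)$ of homogeneous elements of $R$ such that
\begin{enumerate}
\item[(i)] $\FF=\KK(y_1,\dots,y_N)$;
\item[(ii)] each $y_i$ is a prime element or a unit of $R$;
\item[(iii)] the group $R^*$ is generated by $\KK^*$ and the units among the $y_i$.
\end{enumerate}

A homogeneous element $f\in R$ is \emph{integrable} if $\partial_f$ is locally finite on $R[f^{-1}]$.
\end{definition*}

For a complex affine variety with a torus action, nondegeneracy says that some torus orbit of symplectic leaves is open. Lu and Matviichuk \cite{LM} call the corresponding condition on log-canonical brackets $\mathbb T$-log-symplectic. For a polynomial ring, condition (iii) is automatic.

\begin{maintheorem}
Let $R$ be factorial and $(R,\h)$ nondegenerate.

{\rm(A)} The algebra $R$ is an upper cluster algebra with homogeneous log-canonical clusters if and only if it has a prime coordinate system. After rescaling, every prime coordinate system is a cluster of such a structure.

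{\rm(B)} In that case, a homogeneous element of $R$ is a scalar multiple of a cluster monomial for one of these structures if and only if it is integrable. Finitely many integrable elements are, up to scalars, monomials in a common cluster if and only if they are pairwise log-canonical.
\end{maintheorem}

The full statement is Theorem \ref{main}. We note four further features.
\begin{enumerate}
\item Every factorial upper cluster algebra of full rank occurs in (A). So (A) characterizes this class of algebras.
\item The frozen variables that are not inverted are the homogeneous Poisson-prime elements of $R$.
\item The exchange matrix is the solution of a linear system given by the bracket. Its skew-symmetrizability is automatic.
\item In symmetric Kac--Moody type, every real element of the dual canonical basis of a unipotent subgroup is a cluster monomial for some compatible structure (Corollary \ref{real}).
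\end{enumerate}

\subsection{Poisson valuations and proof of the Main Theorem}
The proof has four steps. The first three do not use factoriality.

\smallskip\noindent{\bf Step 1.}
We classify the discrete valuation rings of a log-canonical field that are closed under the bracket and in which some monomial is not a unit (Proposition \ref{dvr}). Such a valuation is invariant under a subtorus of codimension at most one. Therefore it is either monomial or attached to a single binomial.

\smallskip\noindent{\bf Step 2.}
We apply this to the height one primes of a Krull domain that lies in a Poisson torus with the same fraction field. The binomials become exchange polynomials, and the algebra is an upper bound (Theorem \ref{krull}).

\smallskip\noindent{\bf Step 3.}
An integrable element $f$ defines a grading of $R[f^{-1}]$. Taking initial forms for this grading produces a new Poisson torus containing $R$, in which $f$ is a monomial (Theorem \ref{completion}).

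\smallskip\noindent{\bf Step 4.}
In the factorial case we identify the data of Step 2 with a seed of Fomin and Zelevinsky. We then show that Step 3 produces clusters (Section \ref{sec:main}).

\smallskip
Section \ref{sec:quot}, on quotients, uses only Steps 1 and 2.

\subsection{Notation and conventions}
Valuations are trivial on $\KK$ and take values in totally ordered abelian groups. We fix a total order on the additive group of $\KK$. This is possible because that group is a $\Qset$-vector space. For a lattice $M$ we write $M_\KK=M\otimes\KK$. For $u\in\Hom(M,\Zset)$ we write $M_u=\ker u$. The standard basis of $\Zset^N$ is $e_1,\dots,e_N$, and $e_1^*,\dots,e_N^*$ is the dual basis. For $b\in\Zset^N$, the vector $[b]_+$ is obtained by replacing the negative entries of $b$ by $0$.

An element $p\in R$ is \emph{Poisson-normal} if $pR$ is a Poisson ideal, and \emph{Poisson-prime} if it is also prime. Statements in \cite{GY} are numbered as in its arXiv version.

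\section{Poisson tori and cluster algebras}

\subsection{Charts}
The maps $\partial_a$, $a\in\FF^*$, are Poisson derivations of $\FF$. They satisfy
\begin{equation}\label{partial}
\partial_{ab}=\partial_a+\partial_b,\qquad
[\partial_a,\partial_b]=\Big\{\frac{\{a,b\}}{ab},-\Big\},\qquad
[h,\partial_a]=\Big\{\frac{h(a)}a,-\Big\}\quad(h\in\h).
\end{equation}

\begin{definition}
A \emph{Poisson torus} in $\FF$ is a Laurent polynomial subalgebra $\TT=\bigoplus_{m\in M}\KK y^m$ with fraction field $\FF$, whose monomials are homogeneous and satisfy
\[
\{y^m,y^n\}=\Omega(m,n)\,y^{m+n},\qquad \Omega(m,n)\in\KK .
\]
It is a \emph{chart} of $R$ if $R\subseteq\TT$. A chart is \emph{open} if it is a localization of $R$.
\end{definition}

Each $\varphi\in\Hom(M,\KK)$ defines a derivation $\delta_\varphi$ by $\delta_\varphi(y^m)=\varphi(m)y^m$. The elements of $\h$ have this form, and we regard them as linear forms on $M_\KK$. Moreover $\partial_{y^m}=\delta_{\Omega(m,-)}$.

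The $\delta_\varphi$ span $\Der_\KK\FF$ over $\FF$, and the $\partial_{y^m}$ span the same $\FF$-space as the Hamiltonians. So $(R,\h)$ is nondegenerate if and only if
\begin{equation}\label{nd}
\h+\Omega(M_\KK,-)=\Hom(M,\KK).
\end{equation}
Equivalently, no nonzero $b\in M_\KK$ satisfies both $\h(b)=0$ and $\Omega(b,-)=0$.

\begin{lemma}\label{mono}
Let $(R,\h)$ be nondegenerate and $\TT$ a Poisson torus in $\FF$.

{\rm(a)} An element of $\FF$ killed by $\h$ and by all $\partial_{y^m}$ lies in $\KK$.

{\rm(b)} A homogeneous $g\in\TT$ for which $g\TT$ is a Poisson ideal is a scalar multiple of a monomial.
\end{lemma}

\begin{proof}
By \eqref{nd}, the element in (a) is killed by all $\delta_\varphi$, so it is constant. The ideal in (b) is stable under all $\delta_\varphi$. Hence it contains every monomial that occurs in $g$, and $g$ is a unit of $\TT$.
\end{proof}

\subsection{Cluster algebras}
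We use the conventions of \cite[\S3.1]{GY}. A \emph{seed} $(\yb,\Btil)$ consists of a free generating tuple $\yb=(y_1,\dots,y_N)$ of $\FF$ and an integer matrix $\Btil=(b_{jk})$ with columns $b_k\in\Zset^N$, $k\in\ex\subseteq[1,N]$. The columns are linearly independent, and there are positive integers $d_k$ with $d_kb_{kj}=-d_jb_{jk}$ for $j,k\in\ex$. We call the whole tuple $\yb$ a cluster.

Mutation at $k\in\ex$ replaces $y_k$ by
\[
y_k'=P_k/y_k,\qquad P_k:=y^{[b_k]_+}+y^{[-b_k]_+},
\]
and changes $\Btil$ by the usual rule. Fix a set $\inv$ of indices outside $\ex$, and put
\[
\mathcal L(\yb):=\KK[y_1,\dots,y_N][y_j^{-1}\mid j\in\ex\sqcup\inv].
\]
The \emph{upper cluster algebra} $\Abar(\yb,\Btil,\inv)$ is the intersection of the rings $\mathcal L(\yb')$ over all seeds mutation-equivalent to $(\yb,\Btil)$. It contains all cluster variables, and
\begin{equation}\label{bfz}
\Abar(\yb,\Btil,\inv)=\mathcal L(\yb)\cap\bigcap_{k\in\ex}\mathcal L(\mu_k\yb);
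\end{equation}
see \cite[Corollary 1.9]{BFZ} and \cite[Theorems 3.5, 3.7]{GY}. A \emph{cluster monomial} is a monomial in one cluster, with negative exponents allowed at the indices in $\inv$.

A \emph{compatible cluster structure} on $(R,\h)$ is a mutation class of seeds, with a set $\inv$, whose upper cluster algebra is $R$ and whose clusters are homogeneous and log-canonical.

\begin{example}\label{converse}
Let $R=\Abar(\yb,\Btil,\inv)$ for any seed. The $b_k$ are independent and $d_kb_{kj}=-d_jb_{jk}$, so there is a skew form $\Omega$ on $\Qset^N$ with $\Omega(b_k,-)=d_ke_k^*$. Let $\h$ be the annihilator of the $b_k$. By \cite[Lemma 3.8, Theorem 3.17]{GY}, all clusters are homogeneous and log-canonical. Hence $R$ is stable under the bracket and under $\h$.

If $\h(b)=0$, then $b=\sum t_kb_k$ and $\Omega(b,-)=\sum t_kd_ke_k^*$. So $(R,\h)$ is nondegenerate, and $\KK[\yb^{\pm1}]$ is an open chart. For $j\notin\ex$ we have $\partial_{y_j}\in\h$, so the frozen variables are Poisson-normal.
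\end{example}

\begin{example}\label{M2}
Let $R=\OO(M_{2,2}(\KK))$ with the standard bracket and torus action of \cite[Example 5.3]{GY}, and let $D=t_{11}t_{22}-t_{12}t_{21}$. Then $(t_{11},t_{12},t_{21},D)$ is a prime coordinate system. Its monomials of weight zero are the powers of $z=t_{12}t_{21}/D$. Since $\{z,t_{11}\}=-2zt_{11}$, the pair $(R,\h)$ is nondegenerate.
\end{example}

\section{Valuations on Poisson tori}

In this section $(R,\h)$ is nondegenerate and $\TT=\KK[M]$ is a Poisson torus in $\FF$.

\subsection{Invariant valuations}
A valuation $v$ of $\FF$ is \emph{monomial} if
\[
v\Big(\sum c_my^m\Big)=\min\{v(y^m)\mid c_m\ne0\}.
\]

\begin{lemma}\label{cosets}
Let $V\subseteq\Hom(M,\KK)$ be a subspace, and let $L\subseteq M$ be the lattice annihilated by $V$. Suppose that $v(\delta_\varphi g)\ge v(g)$ for all $\varphi\in V$ and $g\in\TT$. If $g=\sum_{C\in M/L}g_C$ is the decomposition of $g\in\TT$ along the cosets of $L$, then $v(g)=\min_Cv(g_C)$.
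\end{lemma}

\begin{proof}
The $g_C$ are common eigenvectors of $V$ with distinct eigenvalues. So each of them is obtained from $g$ by applying a polynomial in the $\delta_\varphi$, $\varphi\in V$. Hence $v(g_C)\ge v(g)$. The opposite inequality for the minimum holds for any valuation.
\end{proof}

Valuations that satisfy the first inequality in the next lemma are studied systematically in \cite{HTWZ}.

\begin{lemma}\label{poisval}
A valuation $v$ is monomial if and only if
\begin{equation}\label{P}
v(\{a,b\})\ge v(a)+v(b),\qquad v(h(a))\ge v(a)\qquad(a,b\in\FF,\ h\in\h).
\end{equation}
It suffices to check \eqref{P} on a subring with fraction field $\FF$.
\end{lemma}

\begin{proof}
The expressions $\{a,b\}/ab$ and $h(a)/a$ turn products in each argument into sums. This gives the last assertion. A monomial valuation clearly satisfies \eqref{P} on $\TT$. Conversely, \eqref{P} and \eqref{nd} allow us to apply Lemma \ref{cosets} with $V=\Hom(M,\KK)$.
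\end{proof}

\subsection{Initial forms}
Let $v$ be monomial. Call an element of $\FF^*$ \emph{pure} if it is a quotient of two elements of $\TT$, each of which involves monomials of only one value. A sum of two pure elements of the same value is zero or pure of that value. So each $a\in\FF^*$ has a unique pure \emph{initial form} $\ini(a)$ with $v(a-\ini a)>v(a)$. The map $\ini$ is multiplicative, fixes monomials, and sends $\TT\setminus\{0\}$ to $\TT$.

The bracket of two pure elements is zero or pure, and in the latter case its value is the sum of their values. By \eqref{P}, the difference $\{a,b\}-\{\ini a,\ini b\}$ has value greater than $v(a)+v(b)$. Therefore
\begin{equation}\label{inbr}
\{\ini a,\ini b\}=
\begin{cases}
\ini\{a,b\}&\text{if } v(\{a,b\})=v(a)+v(b),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the same way, for $h\in\h$, the element $h(\ini a)$ equals $\ini(h(a))$ if $v(h(a))=v(a)$, and $0$ otherwise. In particular, if $a$ is homogeneous then $\ini a$ is homogeneous of the same weight.

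\subsection{Poisson discrete valuation rings}
For a primitive $u\in\Hom(M,\Zset)$ and $g\in\TT$, write $g=\sum_jg_j$, where $g_j$ involves the monomials $y^m$ with $u(m)=j$. Put
\[
V_u:=\h+\Omega(M_u\otimes\KK,-).
\]
The annihilator of $V_u$ in $M_\KK$ consists of the $b$ with $\h(b)=0$ and $\Omega(b,-)\in\KK u$. By nondegeneracy, $b\mapsto\Omega(b,-)$ is injective on it, so its dimension is at most one.

We call $u$ \emph{exchangeable} if this annihilator contains a nonzero element of $M$. In that case there is a unique primitive $b=b(u)\in M$ with
\begin{equation}\label{linear}
\h(b)=0,\qquad \Omega(b,-)=\lambda u,\qquad \lambda>0 .
\end{equation}
From $\Omega(b,b)=0$ we get $u(b)=0$. Since $b$ is primitive, $y^b-c$ is a prime element of $\TT$ for every $c\in\KK^*$.

\begin{proposition}\label{dvr}
Let $\OO\supset\KK$ be a discrete valuation ring with fraction field $\FF$ that is stable under the bracket and under $\h$. Let $v$ be its normalized valuation. Assume that $v(y^m)=k\,u(m)$ for all $m$, where $u$ is primitive and $k\ge1$. Then exactly one of the following holds.

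{\rm(a)} The valuation $v$ is monomial, $k=1$, and the maximal ideal of $\OO$ is a Poisson ideal.

{\rm(b)} The form $u$ is exchangeable, and there is $c\in\KK^*$ such that, with $w=y^{b(u)}-c$,
\begin{equation}\label{formula}
v(g)=\min_j\,(kj+\ord_wg_j)\qquad(g\in\TT).
\end{equation}
The maximal ideal of $\OO$ is not a Poisson ideal.
\end{proposition}

\begin{proof}
For $m\in M_u$ the monomial $y^m$ is a unit of $\OO$, so $\partial_{y^m}$ preserves $\OO$. Hence every $\delta=\delta_\varphi$ with $\varphi\in V_u$ preserves $\OO$.

Choose a monomial of positive value and write it as $\varepsilon\pi^s$, with $\varepsilon\in\OO^*$, $\pi$ a uniformizer and $s>0$. It is an eigenvector of $\delta$, so
\[
\delta(\varepsilon)/\varepsilon+s\,\delta(\pi)/\pi\in\KK .
\]
Thus $\delta(\pi)/\pi\in\OO$, and $v(\delta g)\ge v(g)$ for all $g\in\FF$. So Lemma \ref{cosets} applies to $V_u$.

If $u$ is not exchangeable, that lemma shows that $v$ is monomial. Suppose that $u$ is exchangeable, and put $b=b(u)$. Then $v$ is computed separately on the cosets of $\Zset b$. Each coset component is a monomial times a polynomial in $y^b$, and $v(y^b)=0$. There is at most one $c\in\KK^*$ with $v(y^b-c)>0$. If there is none, $v$ is again monomial.

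When $v$ is monomial, its value group is $k\Zset$, so $k=1$. The maximal ideal is then Poisson by \eqref{P}. This is case (a).

In the remaining case let $w=y^b-c$ have value $e>0$. Lemma \ref{cosets} gives
\[
v(g)=\min_j\,(kj+e\ord_wg_j).
\]
Hence $\alpha k+\beta e=1$ for some integers $\alpha,\beta$. Choose a monomial $x=y^m$ with $u(m)=1$, and put
\[
\pi=x^\alpha w^\beta,\qquad \rho=w^kx^{-e}.
\]
These have values $1$ and $0$. By \eqref{linear} we have $\{x,w\}=-\lambda xy^b$. Therefore
\[
\{\pi,\rho\}=(\alpha k+\beta e)\,\pi\rho\,\frac{\{x,w\}}{xw}=-\lambda\,\frac{\pi\rho\,y^b}{w}.
\]
This element lies in $\OO$ and has value $1-e$. So $e=1$, which proves \eqref{formula}. The bracket $\{\pi,\rho\}$ is then a unit, so the maximal ideal is not Poisson.
\end{proof}

\section{Toric seeds and mutations of charts}

\begin{definition}
A \emph{toric seed} $\sbf$ on $\TT$ consists of a finite set of primitive forms $u\in\Hom(M,\Zset)$, called \emph{frozen}, and a finite set of \emph{exchange triples} $(u,c,k)$. In a triple, $u$ is exchangeable, $c\in\KK^*$ and $k\ge1$.

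The \emph{mutation} of $\TT$ at $(u,c,k)$ is
\[
\TT^{(u,c,k)}:=\bigoplus_{m\in M}\KK\,y^mw^{-ku(m)},\qquad w=y^{b(u)}-c .
\]
The \emph{upper bound} $\UU(\sbf)$ is the algebra of all $g\in\TT$ that lie in every $\TT^{(u,c,k)}$ and satisfy $g_j=0$ for $j<0$ with respect to every frozen $u$.
\end{definition}

An element $g\in\TT$ lies in $\TT^{(u,c,k)}$ if and only if $w^{k|j|}$ divides $g_j$ for all $j<0$. This says that the valuation \eqref{formula} is nonnegative on $g$. Geometrically, $g$ is regular along the exceptional divisor of a blow-up of the locus $y^{b(u)}=c$ in the toric divisor of $u$, with weight $k$. A frozen form imposes regularity along a toric divisor. So the algebras $\UU(\sbf)$ are the rings of functions on partially compactified cluster varieties in the description of \cite{GHK}, with multiple centers allowed.

\begin{theorem}\label{krull}
Let $R$ be a Krull domain, for instance a normal noetherian domain. Assume that $(R,\h)$ is nondegenerate and has a chart $\TT$. Then $R=\UU(\sbf)$ for a toric seed $\sbf$ on $\TT$. The seed is indexed by the height one primes $\p$ of $R$ for which some monomial is not a unit of $R_\p$. Such a prime is frozen if and only if it is a Poisson ideal.

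Each mutation of $\TT$ at a triple of $\sbf$ is again a chart of $R$. Thus mutation can be repeated indefinitely, and $R$ lies in all the tori obtained.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the indicated set of primes. It is finite because $R$ is a Krull domain and $M$ is finitely generated. For a height one prime $\p\notin\Sigma$ we have $\TT\subseteq R_\p$. Since $R\subseteq\TT$, it follows that
\[
R=\bigcap_\p R_\p=\TT\cap\bigcap_{\p\in\Sigma}R_\p .
\]
Each $R_\p$ is stable under the bracket and under $\h$. Proposition \ref{dvr} attaches to $\p\in\Sigma$ a frozen form if $\p$ is Poisson, and an exchange triple otherwise. It also identifies $\TT\cap R_\p$ with the corresponding condition in the definition of $\UU(\sbf)$. Hence $R=\UU(\sbf)$.

Let $(u,c,k)$ be a triple of $\sbf$, and put $b=b(u)$. The monomials $y^mw^{-ku(m)}$ are homogeneous because $\h(b)=0$. By \eqref{linear},
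\[
\frac{\{w,y^n\}}{wy^n}=\lambda u(n)\frac{y^b}{w}.
\]
So the two cross terms in the bracket of $y^mw^{-ku(m)}$ and $y^nw^{-ku(n)}$ cancel, and these monomials are log-canonical with the same form $\Omega$. They generate $\FF$, and their span contains $R$.
\end{proof}

\begin{remark}
The seed changes by the usual tropical rule. Let $v'$ be the valuation of a prime in $\Sigma$ that is not attached to the binomial $w$, and put $u'(m)=v'(y^m)$. Proposition \ref{dvr} gives $v'(w)=\min(0,u'(b))$. So on the monomials of the mutated chart, $v'$ is given by $u'-k\min(0,u'(b))\,u$.
\end{remark}

\begin{example}
In Example \ref{M2}, the prime $(t_{11})$ is not Poisson. Its binomial is $z+1=t_{11}t_{22}/D$. Mutation replaces $t_{11}$ by $t_{22}$.
\end{example}

\begin{example}
Nondegeneracy cannot be weakened to the absence of invariant rational Casimirs. Let $\h=0$ and
\[
R=\KK[y_1^{\pm1},y_2^{\pm1},x,x']/(xx'-1-y_1-y_2),
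\]
with $\{y_1,y_2\}=0$, $\{y_1,x\}=y_1x$ and $\{y_2,x\}=\sqrt2\,y_2x$. This is a factorial Poisson algebra with prime coordinate system $(y_1,y_2,x)$, and it has no nonconstant rational Casimir. The polynomial attached to the prime $(x)$ is a trinomial.
\end{example}

\section{Integrable elements}

\subsection{Completion to a chart}

\begin{theorem}\label{completion}
Let $(R,\h)$ be nondegenerate with a chart $\TT$, and let $f\in R$ be integrable. Then $\partial_f$ is diagonalizable on $R[f^{-1}]$, and $R$ has a chart $\TT'$ in which $f$ is a unit. If $\TT$ is open, then $\TT'$ can be chosen open.
\end{theorem}

\begin{proof}
Put $S=R[f^{-1}]$. The algebra $R$ is an $\h$-stable subspace of $\TT$, so it is spanned by homogeneous elements. The same then holds for $S$. By \eqref{partial}, $\partial_f$ commutes with $\h$. Let $S=\bigoplus_{\gamma\in\KK}S_\gamma$ be the decomposition into generalized eigenspaces of $\partial_f$. It is an $\h$-stable grading for both the product and the bracket.

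\smallskip
\emph{The nilpotent part vanishes.} Let $\eta$ act on $S_\gamma$ as $\partial_f-\gamma$. It is a locally nilpotent Poisson derivation that commutes with $\h$. Suppose that $\eta\ne0$.

For nonzero $a\in S$ put $\deg a=\max\{j\mid\eta^ja\ne0\}$. Then $v=-\deg$ extends to a valuation of $\FF$. It satisfies \eqref{P} on $S$ by the Leibniz rule, so it is monomial by Lemma \ref{poisval}.

Choose a homogeneous $a\in S$ of degree one, and put $s=a/\eta(a)$. Then
\[
\h(s)=0,\qquad \eta(s)=1,\qquad v(s)=-1 .
\]
The derivation $\eta$ is locally nilpotent on $S[\eta(a)^{-1}]$, and $\eta\{s,g\}=\{s,\eta g\}$ there. So for nonzero $g\in S$,
\[
v(\{s,g\})\ge v(g)>v(s)+v(g).
\]
By \eqref{inbr}, $\{\ini s,\ini g\}=0$. Since $\ini$ is multiplicative, this holds for all $g\in\FF^*$, and in particular for all monomials. Also $\h(\ini s)=0$. Lemma \ref{mono}(a) gives $\ini s\in\KK$, which contradicts $v(s)=-1$. Hence $\eta=0$.

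\smallskip
\emph{An automorphism of $\FF$.} Now let $v$ be the valuation with values in the ordered group $\KK$ that is defined on $S$ by
\[
v\Big(\sum a_\gamma\Big)=\min\{\gamma\mid a_\gamma\ne0\},\qquad a_\gamma\in S_\gamma .
\]
It satisfies \eqref{P} on $S$, so it is monomial. With the convention $\ini 0=0$, define
\[
\iota\colon S\to\FF,\qquad \iota\Big(\sum a_\gamma\Big)=\sum\ini(a_\gamma).
\]
All nonzero elements of $S_\gamma$ have value $\gamma$, so $\ini$ is linear on $S_\gamma$. By \eqref{inbr} and the remark following it, $\iota$ is a homomorphism of Poisson algebras that commutes with $\h$. It is injective, because pure elements of distinct values are linearly independent.

If $a\in S$ has lowest component $a_\gamma$, then $\ini a=\iota(a_\gamma)$. So the fraction field of $\iota(S)$ contains all initial forms, including all monomials. Thus $\iota$ extends to a Poisson automorphism of $\FF$ that commutes with $\h$.

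\smallskip
\emph{The new chart.} We have $f\in S_0$, and $\{f,a\}=\gamma fa$ for $a\in S_\gamma$. Applying $\iota$ gives
\[
\{\ini f,\ini a\}=v(a)\,\ini(f)\ini(a).
\]
This holds first for nonzero $a\in S$, and then by multiplicativity for all $a\in\FF^*$. Taking $a=y^m$ shows that the homogeneous element $\ini f\in\TT$ generates a Poisson ideal of $\TT$. By Lemma \ref{mono}(b), it is a unit of $\TT$.

Every nonzero $a\in S_\gamma$ has the form $r/f^j$ with $r\in R\subseteq\TT$. Hence $\ini a=\ini(r)/\ini(f)^j\in\TT$, and so $\iota(S)\subseteq\TT$. Therefore $\TT':=\iota^{-1}(\TT)$ is a Poisson torus containing $S$, as required.

Finally, suppose that $\TT=R[E^{-1}]$ for a multiplicative set $E\subset R$. The elements of $E$ are scalar multiples of monomials. For nonzero $r\in R$ let $\bar r\in S$ be its lowest component. Then $\iota(\bar e)=e$ for $e\in E$, so $\bar e$ is a unit of $\TT'$. If $y^m=r/e$, then $y^m=\iota(\bar r/\bar e)$. So $\TT'=S[\bar e^{-1}\mid e\in E]$, which is a localization of $R$.
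\end{proof}

\begin{corollary}\label{family}
Let $(R,\h)$ be nondegenerate with an open chart, and let $f_1,\dots,f_r\in R$ be homogeneous. They are units of a common open chart if and only if they are integrable and pairwise log-canonical.
\end{corollary}

\begin{proof}
Units of a chart $\TT'$ are pairwise log-canonical. If $f\in R$ is such a unit, then $\partial_f$ is diagonalizable on $\TT'$, and hence on the stable subspace $R[f^{-1}]$.

Conversely, let $f=f_1\cdots f_r$. The derivation $\partial_{f_i}$ is diagonalizable on $R[f_i^{-1}]$ by Theorem \ref{completion}, and each $f_j$ is one of its eigenvectors. So it is diagonalizable on $R[f^{-1}]$. The $\partial_{f_i}$ commute by \eqref{partial}, so their sum $\partial_f$ is diagonalizable. By Theorem \ref{completion}, $f$ is a unit of an open chart, and then so are its factors $f_i$.
\end{proof}

\subsection{A geometric criterion}

\begin{proposition}\label{compact}
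Let $R$ be finitely generated and $f\in R$ homogeneous. Suppose that $\Spec R[f^{-1}]$ is the complement of a reduced divisor $Z$ in a normal projective Poisson variety $Y$, and that the components of $Z$ are Poisson subvarieties. Then $f$ is integrable.
\end{proposition}

\begin{proof}
Let $v$ be the valuation of a component of $Z$, with ring $\OO$ and uniformizer $\pi$. Then $\{\pi,\OO\}\subseteq\pi\OO$. Writing $a$ and $b$ as units times powers of $\pi$, we find $\{a,b\}/ab\in\OO$ for all $a,b\in\FF^*$. Hence $v(\partial_fa)\ge v(a)$. So $\partial_f$ preserves the finite-dimensional spaces $H^0(Y,\OO_Y(jZ))$, whose union is $R[f^{-1}]$.
\end{proof}

\begin{example}
In Example \ref{M2}, both $t_{11}$ and $t_{22}$ are integrable. For $c\ne0,1$, the homogeneous prime $f=D+c\,t_{12}t_{21}$ is not. Indeed
\[
\partial_f^{\,j}(t_{11})=t_{11}\,(-2c\,t_{12}t_{21}/f)^j ,
\]
and these elements are linearly independent.
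\end{example}

\section{Poisson prime quotients}\label{sec:quot}

Let $A$ be a finitely generated Poisson domain. Its derivations and its bracket extend to its normalization \cite{Sei,Kal}. A chart of $A$ is integrally closed, so it is also a chart of the normalization. Thus Theorem \ref{krull} applies to the normalization whenever $A$ is nondegenerate and has a chart.

\subsection{Boundary strata}

\begin{theorem}\label{boundary}
Let $R$ be finitely generated and normal, and let $(R,\h)$ be nondegenerate with a chart. Let $p\in R$ be homogeneous and Poisson-normal, and let $\p$ be a height one prime containing $p$. Put $\h'=\h+\KK\partial_p$.

Then $\p$ is an $\h'$-stable Poisson ideal, and the pair $(R/\p,\h')$ is nondegenerate and has a chart. In particular, the normalization of $R/\p$ is the upper bound of a toric seed.
\end{theorem}

\begin{proof}
Let $\TT=\KK[M]$ be a chart of $R$. By Lemma \ref{mono}(b) we may assume that $p=y^n$. Then $\partial_p=\delta_{\Omega(n,-)}$ preserves $R$, and $\TT$ is a chart of the nondegenerate pair $(R,\h')$. We work with this pair.

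Let $v$ be the valuation of $\p$, and write $v(y^m)=ku(m)$ with $u$ primitive and $k\ge1$. Then $u(n)>0$. Suppose that $b\in M_\KK$ annihilates $V_u$. Then $\Omega(b,-)=\lambda u$ for some $\lambda\in\KK$. Since $\partial_p\in\h'$, we get
\[
0=\Omega(n,b)=-\lambda u(n).
\]
So $\lambda=0$, and $b=0$ by nondegeneracy. In particular $u$ is not exchangeable, and $v$ is monomial by Proposition \ref{dvr}.

It follows that $r\mapsto r_0$ is an $\h'$-equivariant Poisson homomorphism $R\to\KK[M_u]$ with kernel $\p$. The residue field of $v$ is $\Fract\KK[M_u]$, so $\KK[M_u]$ is a chart of $R/\p$. An element of $M_u\otimes\KK$ that is killed by $\h'$ and is $\Omega$-orthogonal to $M_u$ annihilates $V_u$, and is therefore zero. This is nondegeneracy.
\end{proof}

\begin{corollary}
Let $R$ be a finitely generated upper cluster algebra of full rank. Starting from $\Spec R$, pass repeatedly to the normalization of a component of the divisor of a frozen variable that does not vanish identically. The coordinate ring of every variety obtained is the upper bound of a toric seed.
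\end{corollary}

\begin{proof}
The algebra $R$ is normal, being an intersection of normal domains. Give it the structure of Example \ref{converse} and apply Theorem \ref{boundary} repeatedly. At each stage, the nonzero images of the frozen variables remain homogeneous and Poisson-normal.
\end{proof}

\subsection{Poisson nilpotent algebras}
Recall from \cite[Definition 5.1]{GY} that a \emph{Poisson-CGL extension} is a polynomial Poisson algebra $R=\KK[x_1,\dots,x_N]$ with a rational Poisson action of a torus $\HH$, subject to the following conditions. The $x_k$ are eigenvectors, and
\[
\{x_k,a\}=(h_k\cdot a)\,x_k+\delta_k(a)\qquad(a\in\KK[x_1,\dots,x_{k-1}]).
\]
Here $\delta_k$ is a locally nilpotent derivation of $\KK[x_1,\dots,x_{k-1}]$, and $h_k\in\h=\Lie\HH$ satisfies $h_k\cdot x_k=\lambda_kx_k$ with $\lambda_k\ne0$.

\begin{theorem}\label{cgl}
Let $R$ be any Poisson-CGL extension and $P$ an $\HH$-stable Poisson prime ideal. Then $(R/P,\h)$ is nondegenerate and has a chart. Hence the normalization of $R/P$ is the upper bound of a toric seed.
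\end{theorem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Put $B=\KK[x_1,\dots,x_{N-1}]$ and $x=x_N$. If $x\in P$, then $R/P=B/(P\cap B)$, and we are done.

Let $x\notin P$. We use the derivation-deleting isomorphism of \cite[Proposition 4.5, Corollary 4.6(d)]{GY}. It gives an $\HH$-stable Poisson prime $Q$ of $B$ and an equivariant Poisson isomorphism
\[
(R/P)[x^{-1}]\cong(B/Q)[x^{\pm1}],
\]
where on the right $\{x,a\}=(h_N\cdot a)\,x$ for $a\in B/Q$. By induction $B/Q$ has a chart $\KK[M']$. Then $\KK[M'][x^{\pm1}]$ is a chart of $R/P$, with lattice $M'\oplus\Zset$.

Let $b=(b',t)\in M'_\KK\oplus\KK$ satisfy $\h(b)=0$ and $\Omega(b,-)=0$. Pairing $b$ with the exponent of $x$ gives $h_N(b')=0$. Then $0=h_N(b)=t\lambda_N$, so $t=0$. Finally $b'=0$ by the nondegeneracy of $B/Q$.
\end{proof}

For $P=0$, the elements $y_1,\dots,y_N$ of \cite[Theorem 5.5, Proposition 5.8]{GY} form a prime coordinate system. So the theorem of the next section applies to $R$.

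\section{Factorial Poisson algebras and cluster algebras}\label{sec:main}

\subsection{Statement of the main result}
Let $R$ be factorial. Define a simplicial complex $\Delta(R)$ as follows. Its vertices are the principal ideals generated by integrable prime elements that are not Poisson-prime. Its simplices are the finite sets of vertices that have pairwise log-canonical integrable generators.

\begin{theorem}\label{main}
Let $R$ be factorial and $(R,\h)$ nondegenerate. The following are equivalent:
\begin{enumerate}
\item[(i)] $R$ has a prime coordinate system;
\item[(ii)] $R$ has an open chart;
\item[(iii)] $(R,\h)$ has a compatible cluster structure.
\end{enumerate}
When these conditions hold, we have the following.

{\rm(a)} Let $\yb$ be a prime coordinate system. Let $\inv$ index its units, and let $\ex$ index its primes that are not Poisson-prime. For each $k\in\ex$ there is a unique primitive $b_k\in\Zset^N$ such that
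\[
\h(b_k)=0,\qquad \Omega(b_k,-)=\lambda_ke_k^*\quad\text{for some }\lambda_k>0 .
\]
The matrix $\Btil$ with columns $b_k$ has full rank and skew-symmetrizable principal part. After a rescaling of the $y_i$,
\[
R=\Abar(\yb,\Btil,\inv).
\]
All clusters of this structure are prime coordinate systems. The frozen variables outside $\inv$ are, up to associates, all the homogeneous Poisson-prime elements of $R$.

{\rm(b)} Homogeneous elements $f_1,\dots,f_r\in R$ are scalar multiples of monomials in one cluster of some compatible cluster structure if and only if they are integrable and pairwise log-canonical.

{\rm(c)} The complex $\Delta(R)$ is pure, and its facets correspond bijectively to the open charts of $R$. Each face of codimension one lies in exactly two facets, and these differ by a mutation. The clusters of a structure in {\rm(a)} give exactly the facets in one connected component of the adjacency graph of facets.
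\end{theorem}

The proof occupies \S\S\ref{s72}--\ref{s75}.

\subsection{Prime coordinate systems and open charts}\label{s72}

\begin{lemma}\label{open}
If $\yb$ is a prime coordinate system, then $\KK[\yb^{\pm1}]=R[(y_1\cdots y_N)^{-1}]$ is an open chart. Every open chart arises in this way.
\end{lemma}

\begin{proof}
Put $\TT=\KK[\yb^{\pm1}]$ and $R'=R[(y_1\cdots y_N)^{-1}]$, so that $\TT\subseteq R'$. The ring $R'$ is factorial, and its units are the scalar multiples of monomials. It is stable under $\h$ and the $\partial_{y^m}$. By \eqref{nd}, it is therefore stable under all derivations of $\TT$.

Let $\p$ be a height one prime of $R'$, with valuation $v$, and put $\q=\p\cap\TT$. We claim that $\q$ has height at most one. Otherwise, choose two members $g_1,g_2$ of a regular system of parameters of $\TT_\q$, with $v(g_1)\le v(g_2)$. There is a derivation $\delta$ of $\TT_\q$ with $\delta(g_1)=0$ and $\delta(g_2)=1$. It is a $\TT_\q$-linear combination of the $\delta_\varphi$, so it preserves $R'_\p$. But $g_2/g_1\in R'_\p$, while $\delta(g_2/g_1)=1/g_1\notin R'_\p$. This proves the claim.

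Now write $r\in R'$ as $g/g'$ with $g,g'\in\TT$ coprime. Suppose that $g'$ is not a unit of $\TT$. Then it is not a unit of $R'$, so it lies in a height one prime $\p$ of $R'$. The element $g=rg'$ lies in $\p$ too. So $\p\cap\TT$ contains two coprime elements, which contradicts the claim. Hence $R'=\TT$.

Conversely, let $\TT$ be an open chart. Since $R$ is factorial, $\TT^*/\KK^*\cong\Zset^N$ is the direct sum of $R^*/\KK^*$ and the free abelian group on the primes of $R$ that become units in $\TT$. These primes, together with a basis of $R^*/\KK^*$, form a prime coordinate system.
\end{proof}

Thus (i) and (ii) are equivalent. If (iii) holds, each cluster $\yb$ satisfies $\yb\subset R\subseteq\KK[\yb^{\pm1}]$, and so it gives an open chart. The implication from (i) to (iii) is part of (a).

\subsection{Construction of the seed}
Let $\yb$ be a prime coordinate system, and apply Theorem \ref{krull} to $\TT=\KK[\yb^{\pm1}]$. The primes that index the toric seed are the ideals $(y_k)$, $k\notin\inv$. They are distinct, since the $y_i$ are algebraically independent and $R^*$ consists of scalar multiples of monomials in the units among them. So the valuation $v_k$ of $(y_k)$ restricts to $e_k^*$ on monomials.

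Therefore the Poisson-prime $y_k$ give the frozen forms $e_k^*$. Each $k\in\ex$ gives an exchange triple $(e_k^*,c_k,1)$, and $b_k=b(e_k^*)$ is the vector in (a). By Lemma \ref{mono}(b), every homogeneous Poisson-prime element of $R$ is a unit of $\TT$. So it is an associate of one of the $y_k$.

The forms $\Omega(b_k,-)=\lambda_ke_k^*$ are linearly independent, and hence so are the $b_k$. For $j,k\in\ex$,
\[
\lambda_kb_{kj}=\Omega(b_k,b_j)=-\Omega(b_j,b_k)=-\lambda_jb_{jk}.
\]
Partition $\ex$ according to the $\Qset$-line spanned by $\lambda_k$. The displayed identity shows that $b_{kj}=0$ when $j$ and $k$ lie in different parts. Within one part the ratios $\lambda_k/\lambda_j$ are rational, and they are positive because all $\lambda_k>0$. On each part choose positive integers $d_k$ proportional to the $\lambda_k$. They skew-symmetrize the principal part of $\Btil$.

The $b_k$ are independent and $\KK^*$ is divisible. So there is a character $\chi\colon\Zset^N\to\KK^*$ with $\chi(b_k)=-c_k^{-1}$ for all $k\in\ex$. Replacing each $y^m$ by $\chi(m)y^m$ makes all $c_k$ equal to $-1$. The binomial $y^{b_k}+1$ is then a monomial multiple of $P_k$.

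Theorem \ref{krull} now describes $R$ as follows. It consists of the $g\in\mathcal L(\yb)$ such that, for each $k\in\ex$ and $j<0$, the coefficient of $y_k^j$ in $g$ is divisible by $P_k^{|j|}$ in the Laurent polynomial ring. No variable divides the polynomial $P_k$. So the quotient still involves no negative powers of the frozen variables outside $\inv$. The condition at $k$ therefore says exactly that $g\in\mathcal L(\mu_k\yb)$. By \eqref{bfz},
\[
R=\Abar(\yb,\Btil,\inv).
\]

\subsection{Mutations}
For $k\in\ex$ put
\[
A_k=\KK[y_j^{\pm1}\mid j\ne k],\qquad R_k=R[y_j^{-1}\mid j\ne k].
\]

\begin{lemma}\label{mut}
{\rm(a)} We have $R_k=A_k[y_k,y_k']$, and $\mu_k\yb$ is a prime coordinate system.

{\rm(b)} Suppose that a prime coordinate system $\yb$ is a cluster of some seed whose upper cluster algebra is $R$. Then the exchange polynomials of that seed are the ones constructed above, and no rescaling is needed.
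\end{lemma}

\begin{proof}
(a) The ring $R_k$ contains $y_k$ and $y_k'$. It lies in
\[
A_k[y_k^{\pm1}]\cap A_k[y_k'^{\pm1}]=A_k[y_k,y_k'],
\]
so equality holds. The quotient $R_k/(y_k')=(A_k/(P_k))[y_k]$ is a domain, because $b_k$ is primitive. So $y_k'$ is prime in $R_k$.

Let $y_j$ be a prime with $j\ne k$. The valuation $v_j$ is either monomial or computed on the cosets of $\Zset b_j$, and in the second case $b_k\notin\Zset b_j$. In both cases $v_j(P_k)$ is the smaller of the exponents of $y_j$ in the two terms of $P_k$, which is $0$. So $y_j$ does not divide $y_k'$ in $R$, and $y_k'$ is prime in $R$. The tuple $\mu_k\yb$ is homogeneous and log-canonical by Theorem \ref{krull}.

(b) The units among the $y_i$ are exactly the inverted frozen variables of the given seed. For a prime $y_k$, consider the ideal
\[
\{a\in A_k\mid a/y_k\in R_k\}.
\]
If $k$ is exchangeable in the given seed, the first computation in (a) shows that this ideal is generated by the exchange polynomial. If $k$ is frozen, the ideal is zero. On the other hand $R_k=\TT\cap R_{(y_k)}$. By Proposition \ref{dvr}, the ideal is generated by $y^{b_k}-c_k$ if $y_k$ is not Poisson-prime, and is zero otherwise. Comparing the two descriptions gives the result.
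\end{proof}

The mutated seed $\mu_k(\yb,\Btil)$ has the same upper cluster algebra $R$. By Lemma \ref{mut}, its cluster is a prime coordinate system, and its exchange polynomials are the ones attached to that system. By induction this holds for every seed in the mutation class. In particular all clusters are homogeneous and log-canonical. This completes the proof of (a), and of the equivalence of (i)--(iii).

\subsection{Completion of the proof}\label{s75}
(b) Each cluster of a compatible structure spans an open chart. Conversely, by Lemma \ref{open} and part (a), each open chart is spanned by such a cluster $\yb$, consisting of primes and units. The elements of $R$ that are units of this chart are the scalar multiples of the cluster monomials in $\yb$. So (b) follows from Corollary \ref{family}.

(c) Every open chart inverts all homogeneous Poisson-prime elements. So it is determined by the other primes that it inverts. These form a simplex of $\Delta(R)$, with
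\[
N-\operatorname{rank}(R^*/\KK^*)-\#\{\text{homogeneous Poisson-prime elements up to associates}\}
\]
vertices. This number does not depend on the chart. By Corollary \ref{family}, every simplex is contained in one of these. This proves that $\Delta(R)$ is pure and that its facets correspond to the open charts.

Consider the facet of a prime coordinate system $\yb$, and remove the vertex $(y_k)$. Let $(z)$ be any vertex that completes the remaining face to a facet. The chart of that facet has $z$ and the $y_j$, $j\ne k$, as free generators. So $z$ is transcendental over $A_k$, and it is homogeneous and log-canonical with each $y_j$, $j\ne k$.

Thus $z\in\KK[\yb^{\pm1}]$ is an eigenvector of $V_{e_k^*}$, and its exponents lie in one coset of $\Zset b_k$. In particular $z\in y_k^{\,j}A_k$ for a single $j$, and $j\ne0$. By Lemma \ref{mut}(a), $z$ is divisible in $R_k$ by $y_k$ if $j>0$, and by $y_k'$ if $j<0$. Since $z$ is prime, $(z)$ is $(y_k)$ or $(y_k')$. These two ideals are distinct, and both complete the face.

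So adjacency of facets is mutation. The last assertion of (c) follows from Lemma \ref{mut}(b). \qed

\subsection{Real elements of dual canonical bases}
Let $w$ be a Weyl group element of a symmetric Kac--Moody algebra. Let $R=\Cset[N(w)]$ be the semiclassical limit of the quantum unipotent coordinate ring $A_q(\mathfrak n(w))$, graded by the root lattice. The Levendorskii--Soibelman relations make $R$ a Poisson-CGL extension; see \cite[\S1.3]{GY} and \cite[\S1.1]{LM}. So Theorem \ref{main} applies.

An element of the dual canonical basis is \emph{real} if its square is a power of $q$ times a basis element. The real elements are expected to be exactly the cluster monomials, and \cite{KKKO} proves that cluster monomials are real.

\begin{corollary}\label{real}
Every real element of the dual canonical basis of $A_q(\mathfrak n(w))$ specializes to a scalar multiple of a cluster monomial for some compatible cluster structure on $R$. Finitely many real elements that $q$-commute specialize to scalar multiples of monomials in one cluster.
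\end{corollary}

\begin{proof}
The basis consists, up to powers of $q$, of the classes of the simple objects in a monoidal category of modules over a quiver Hecke algebra. Let $X$ be a real simple object and $L$ a simple object. By \cite[\S3.2 and Theorem 4.1.1]{KKKO}, there is an integer $\mathfrak d(X,L)\ge0$ with the following properties. If it is zero, then $X\circ L$ is simple and the classes of $X$ and $L$ $q$-commute. If it is positive, then $\mathfrak d(X,L')<\mathfrak d(X,L)$ for every composition factor $L'$ of $X\circ L$.

Hence, for large $j$, the class of $X^{\circ j}\circ L$ is a sum of elements that $q$-commute with the class of $X$. Let $f$ and $a$ be the specializations of the classes of $X$ and $L$. Then $f^ja$ is a sum of eigenvectors of $\partial_f$, and so is $a$ in $R[f^{-1}]$. The elements $a$ span $R$, so $f$ is integrable. Elements that $q$-commute specialize to log-canonical elements. Now apply Theorem \ref{main}(b).
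\end{proof}

\begin{remark}
If the adjacency graph of facets of $\Delta(\Cset[N(w)])$ is connected, then Corollary \ref{real} places all real elements in the standard cluster structure. We do not know whether it is connected. For general $R$ it need not be, as the two cluster structures on the Markov cluster variety show \cite{Zhou}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem{Cao} P. Cao, \emph{F-invariant in cluster algebras}, preprint, 2023.

\bibitem{CGY} P. Cao, Y. Gyoda and T. Yurikusa, \emph{Bongartz completion via $c$-vectors}, Int. Math. Res. Not. (2023).

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

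\bibitem{GLSB} P. Galashin, T. Lam and M. Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, preprint, 2023.

\bibitem{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem{GSVbook} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster Algebras and Poisson Geometry}, Math. Surveys Monogr. 167, Amer. Math. Soc., 2010.

\bibitem{GY} K. R. Goodearl and M. T. Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, Mem. Amer. Math. Soc. \textbf{290} (2023); arXiv:1801.01963.

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem{HK} P. Hacking and S. Keel, \emph{Mirror symmetry and cluster algebras}, Proc. Internat. Congress of Mathematicians, Rio de Janeiro, 2018, Vol. II.

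\bibitem{HTWZ} H. Huang, X. Tang, X. Wang and J. J. Zhang, \emph{Poisson valuations}, preprint, 2023.

\bibitem{Kal} D. Kaledin, \emph{Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. \textbf{264} (2009), 70--73.

\bibitem{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 349--426.

\bibitem{LLM} Z. Liu, J.-H. Lu and Y. Mi, \emph{Mutation matrices from Poisson CGL extensions}, arXiv:2607.07028.

\bibitem{LM} J.-H. Lu and M. Matviichuk, \emph{Deformations of $\mathbb T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, arXiv:2503.05644.

\bibitem{Sei} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{Zhou} Y. Zhou, \emph{Cluster structures and subfans in scattering diagrams}, SIGMA \textbf{16} (2020), 013.

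\end{thebibliography}

\end{document}
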